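\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{A short proof of the global rates of convergence in log-concave density estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kim and Samworth proved that the worst-case squared Hellinger risk of the log-concave maximum likelihood estimator on $\mathbb{R}^d$ is $O(n^{-4/5})$, $O(n^{-2/3}\log n)$ and $O(n^{-1/2}\log n)$ for $d=1,2,3$ respectively. We give a short proof that treats the three dimensions together. We first replace the estimator by a near-maximiser of the likelihood whose logarithm is Lipschitz. We then approximate the support function of the epigraph of the negative log-density, which reduces the entropy calculation to counting integer arrays on a grid. No polytopes, triangulations or earlier entropy bounds are needed. The argument gives slightly more than the original theorem: in particular, when $d=3$ the logarithm disappears, so the estimator attains the minimax rate $n^{-1/2}$.
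\end{abstract}

\section{Introduction}

A density on $\mathbb{R}^d$ is log-concave if its logarithm is concave, the value $-\infty$ being allowed. The class $\mathcal{F}_d$ of upper semi-continuous densities of this kind is infinite-dimensional, yet it can be fitted without a tuning parameter. If $X_1,\ldots,X_n$ are independent with density $f_0\in\mathcal{F}_d$ and $n\geq d+1$, then almost surely the likelihood has a unique maximiser $\hat f_n$ over $\mathcal{F}_d$, and this estimator is affine equivariant (Cule, Samworth and Stewart, 2010; D\"umbgen, Samworth and Schuhmacher, 2011). We measure the accuracy of an estimator $\tilde f_n$ by
\[
R(\tilde f_n,\mathcal{F}_d):=\sup_{f_0\in\mathcal{F}_d}\mathbb{E}_{f_0}h^2(\tilde f_n,f_0),
\qquad\text{where}\quad h^2(f,g):=\int_{\mathbb{R}^d}(f^{1/2}-g^{1/2})^2 .
\]

For $d=1$ and a fixed $f_0$, Doss and Wellner (2016) showed that $h^2(\hat f_n,f_0)=O_p(n^{-4/5})$. The main theorem of Kim and Samworth (2016) states that
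\begin{equation}\label{Eq:KS}
R(\hat f_n,\mathcal{F}_d)=\begin{cases}O(n^{-4/5})&\text{if } d=1\\ O(n^{-2/3}\log n)&\text{if } d=2\\ O(n^{-1/2}\log n)&\text{if } d=3.\end{cases}
\end{equation}
Their proof rests on a bracketing entropy bound, and the chief obstacle is that a log-density has an unknown convex domain, near whose boundary it may be arbitrarily steep. They bracket the possible domains, approximate each one by nested polytopes, triangulate the shells between these polytopes, and apply an entropy bound for concave functions on simplices. This construction is then repeated inductively over the levels of the density, and over a tiling of $\mathbb{R}^d$ by cubes. Separate compactness arguments place $\hat f_n$ in a class with an integrable envelope.

Later work has extended~\eqref{Eq:KS} in several directions. Gao and Wellner (2017) bounded the entropy of convex functions on general convex bodies, again through simplicial approximation. For $d\geq4$, Kur, Dagan and Rakhlin (2019) obtained the rate $n^{-2/(d+1)}\log n$, building on Carpenter et al.\ (2018); see also Han (2021). These authors pass through the supremum of the empirical process over convex sets. That supremum is at least of order $n^{-1/2}$, so it does not give the faster rates for $d\leq2$.

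In this paper, we prove~\eqref{Eq:KS} by a more direct route, based on two observations. First, we need not bracket $\hat f_n$ itself: its logarithm can be made $S$-Lipschitz on all of $\mathbb{R}^d$ at a cost of $O(1/S)$ in average log-likelihood, and this removes the domain from the problem. Second, the region where a convex function is steep depends on the function, but the normals to its graph over this region always lie in the same thin band. After passing to support functions, we therefore only have to approximate convex functions on a fixed thin box. Apart from the properties of $\hat f_n$ recalled above and elementary convexity, we use only John's theorem and a general likelihood ratio inequality of Wong and Shen (1995). The latter plays the role of the general maximum likelihood theorem quoted by Kim and Samworth.

Theorem~\ref{Thm:Main} gives the rates $n^{-4/5}$, $n^{-2/3}\log^{2/3}n$ and $n^{-1/2}$. For $d=2$, the power $2/3$ corresponds to an entropy bound obtained for $s$-concave densities by Han (2021), who followed the earlier method. For $d=3$, the removal of the logarithm appears to be new; compare the survey by Samworth (2025).

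Several of our ingredients have precedents. The overall plan of standardising, finding an envelope and bounding a bracketing entropy is that of Kim and Samworth, and the decomposition by height goes back to Doss and Wellner. Lipschitz majorants of log-densities were used by D\"umbgen, Samworth and Schuhmacher (2011), and the $O(1/S)$ bound on their cost is due to Barber and Samworth (2021). Our envelope argument is related to the consistency proof of Cule and Samworth (2010). Lemma~\ref{Lemma:Thin} is a version of the theorem of Bronshtein (1976); we prove it by smoothing with the envelope of Moreau (1965) and counting as in Kolmogorov and Tikhomirov (1961). Guntuboyina and Sen (2013) also use Lipschitz constants that vary with the direction and the scale, but their bound does not tend to zero with the width of the box. A square-root gain like ours occurs for polytope approximation in Arya, da Fonseca and Mount (2023), who also use convex duality.

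Section~\ref{Sec:Env} contains the reduction to Lipschitz log-densities, and Section~\ref{Sec:Rates} the entropy bound and the main theorem. Section~\ref{Sec:Lower} records the known lower bound. Proofs are in the Appendix. Throughout, $\|\cdot\|$ is the Euclidean norm, and $c$ and $C$ are positive constants that depend only on $d$ and may change from line to line.

\section{Integrable envelopes and Lipschitz majorants}\label{Sec:Env}

Since $h$ is affine invariant and $\hat f_n$ is affine equivariant, we may choose coordinates to suit $f_0$.

\begin{prop}\label{Prop:Env}
There exists $B>0$, depending only on $d$, such that for every $f_0\in\mathcal{F}_d$, after a deterministic affine change of coordinates,
\[
\mathbb{P}_{f_0}\bigl\{\hat f_n(x)\leq e^{B-\|x\|}\text{ for all }x\in\mathbb{R}^d\bigr\}\geq1-C/n .
\]
\end{prop}

The proof compares the maximum of $\log\hat f_n$ with its minimum over a fixed cube. The likelihood gives one linear inequality between them, and the constraint $\int\hat f_n=1$ gives another; together these bound both quantities.

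We fix this $B$ from now on. For $S\geq1$, let
\[
\mathcal{G}_S:=\bigl\{g\in\mathcal{F}_d:\ \log g\text{ is $S$-Lipschitz on }\mathbb{R}^d,\ \ g(x)\leq e^{B-\|x\|}\text{ for all }x\bigr\}.
\]
The next lemma says that a convex function cannot be steep on a large set unless its values there are large. It will control both the cost of passing to $\mathcal{G}_S$ and the size of our brackets.

\begin{lemma}\label{Lemma:Grad}
If $\psi:\mathbb{R}^d\to[1,\infty)$ is convex, then
\[
\int_{\mathbb{R}^d}e^{-\|x\|/2}\,\frac{\|\nabla\psi(x)\|}{\psi(x)^2}\,dx\leq C .
\]
\end{lemma}

\begin{prop}\label{Prop:Lip}
There exists $C_0>0$, depending only on $d$, with the following property. If $S\geq1$ and $f\in\mathcal{F}_d$ satisfies $f(x)\leq e^{B-\|x\|}$ for all $x$, then there is $g\in\mathcal{G}_S$ such that
\[
g\geq e^{-C_0/S}f\qquad\text{and}\qquad h^2(f,g)\leq C_0/S .
\]
\end{prop}

\section{Bracketing entropy and rates of convergence}\label{Sec:Rates}

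For a class $\mathcal{G}$ of densities, let $N_{[]}(\epsilon,\mathcal{G},h)$ be the least number of pairs $(g^L,g^U)$ of non-negative functions with $h(g^L,g^U)\leq\epsilon$ such that each $g\in\mathcal{G}$ satisfies $g^L\leq g\leq g^U$ for one of the pairs. Write
\[
\Lambda_d(S):=\sum_{s\in\{1,2,4,\ldots\},\ s\leq S}s^{(d-2)/4},
\]
so that $\Lambda_1(S)\leq C$, $\Lambda_2(S)\leq1+\log_2S$ and $\Lambda_3(S)\leq CS^{1/4}$.

\begin{thm}\label{Thm:Entropy}
For every $d\in\mathbb{N}$, $S\geq1$ and $0<\epsilon\leq S^{-1/2}$,
\[
\log N_{[]}(\epsilon,\mathcal{G}_S,h)\leq C\Lambda_d(S)\,\epsilon^{-d/2}.
\]
\end{thm}

To see where $\Lambda_d(S)$ comes from, write $g=e^{B+1-\psi}$. By Lemma~\ref{Lemma:Grad}, the region where $\psi$ has slope of order $s$ carries mass $O(1/s)$, so an error of $\epsilon s^{1/2}$ in $\psi$ is acceptable there. For the support function of the epigraph of $\psi$, this amounts to an error of $\delta=\epsilon s^{-1/2}$ on a band of directions of width $a=1/s$. By the following lemma, the main cost of this accuracy is $a^{1/2}\delta^{-d/2}=s^{(d-2)/4}\epsilon^{-d/2}$.

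\begin{lemma}\label{Lemma:Thin}
Let $a,\delta\in(0,1]$. The convex functions $u:\mathbb{R}^d\to\mathbb{R}$ that satisfy $|u(0)|\leq1$ and are $1$-Lipschitz in each coordinate can be partitioned into $N$ classes, where
\begin{equation}\label{Eq:Thin}
\log N\leq C\bigl\{a^{1/2}\delta^{-d/2}+\delta^{-(d-1)/2}+\log(e/\delta)\bigr\},
\end{equation}
so that functions in the same class differ by at most $C\delta$ on $[-1,1]^{d-1}\times[-a,a]$.
\end{lemma}

Our main result, which implies~\eqref{Eq:KS}, is as follows.

\begin{thm}\label{Thm:Main}
For $d\in\{1,2,3\}$ and $n\geq d+1$, we have $R(\hat f_n,\mathcal{F}_d)\leq C\rho_n$, where
\[
\rho_n:=\begin{cases}n^{-4/5}&\text{if } d=1\\ n^{-2/3}\log^{2/3}n&\text{if } d=2\\ n^{-1/2}&\text{if } d=3.\end{cases}
\]
\end{thm}

The proof takes $S$ of order $1/\rho_n$. When $d=3$, the bound in Theorem~\ref{Thm:Entropy} is of order $\epsilon^{-2}$ at $\epsilon=S^{-1/2}$, matching that of Kim and Samworth. At finer scales it grows only like $\epsilon^{-3/2}$, so the entropy integral converges and no logarithm arises.

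\section{Minimax lower bounds}\label{Sec:Lower}

The following bound, due to Kim and Samworth (2016), shows that Theorem~\ref{Thm:Main} is sharp for $d=1$ and $d=3$. It is not used above, and we include a brief proof only for completeness. We do not claim that the power of the logarithm for $d=2$ is optimal.

\begin{prop}\label{Prop:Lower}
Every estimator $\tilde f_n$ satisfies $R(\tilde f_n,\mathcal{F}_1)\geq cn^{-4/5}$ when $d=1$, and $R(\tilde f_n,\mathcal{F}_d)\geq cn^{-2/(d+1)}$ when $d\geq2$.
\end{prop}

\section{Appendix}

\subsection{Proofs from Section~\ref{Sec:Env}}

\begin{proof}[Proof of Proposition~\ref{Prop:Env}]
Recall that every $f\in\mathcal{F}_d$ attains its maximum $m=f(x_0)$, and that $\{f\geq m/e\}$ is a compact, convex set with non-empty interior. Suppose that this set lies in $\{\|x\|\leq A\}$. If $f(x)=me^{-t}$ with $1\leq t<\infty$, then the set contains $x_0+(x-x_0)/t$, by log-concavity, so $\|x\|\leq A+2At\leq3At$. Hence
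\begin{equation}\label{Eq:Decay}
f(x)\leq m\exp\{1-\|x\|/(3A)\}\qquad\text{for all }x\in\mathbb{R}^d.
\end{equation}

Let $Q:=[-1,1]^d$ and $m_0:=\max f_0$. By John's theorem (Theorem~\ref{Thm:John}), we can choose coordinates in which $\{f_0\geq m_0/e\}$ contains $2Q$ and lies in $\{\|x\|\leq2d^{3/2}\}$. Since $\int f_0=1$, the first inclusion gives $m_0\leq C$, and~\eqref{Eq:Decay} gives $m_0\geq c$ and $\mathbb{E}\|X_1\|^2\leq C$. In particular, for some $\theta\in(0,1)$ depending only on $d$, each of the cubes
\[
Q_\tau:=\{x:1<\tau_jx_j<2\text{ for all }j\},\qquad\tau\in\{-1,1\}^d,
\]
has probability at least $2\theta$. By Chebyshev's inequality, with probability at least $1-C/n$, every $Q_\tau$ contains at least $\theta n$ observations and $n^{-1}\sum_i\|X_i\|\leq C$. We work on this event.

Let $\phi:=\log\hat f_n$ have maximum $M=\phi(x_0)$, and put $D:=M-\inf_Q\phi$. Comparing the likelihood of $\hat f_n$ with that of the density proportional to $e^{-\|x\|}$ gives $n^{-1}\sum_i\phi(X_i)\geq-C$. For $x\in Q$, the convex set $\{\phi>\phi(x)\}$ omits $x$, so it lies in a halfspace $\{y:v^T(y-x)\leq0\}$ with $v\neq0$. It therefore misses $Q_\tau$, where $\tau$ is chosen so that $\tau_jv_j\geq0$ for all $j$. Thus at least $\theta n$ of the values $\phi(X_i)$ are at most $\phi(x)$, and the rest are at most $M$. Since $x\in Q$ was arbitrary,
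\[
M-\theta D\geq-C .
\]
On the other hand, concavity gives $\phi\geq M-\theta D/2$ on the cube $(1-\theta/2)x_0+(\theta/2)Q$, which has volume $\theta^d$. Hence
\[
M-\theta D/2\leq d\log(1/\theta).
\]
These two inequalities imply that $D\leq C$ and $|M|\leq C$.

The convex set $\{\phi\geq M-D-1\}$ contains $Q$ and has volume at most $e^{D+1-M}\leq C$. The convex hull of $Q$ and a point $x$ has volume at least $c\|x\|$, so this set lies in $\{\|x\|\leq A\}$ for some $A$ depending only on $d$. Now apply~\eqref{Eq:Decay} to $\hat f_n$, and divide all coordinates by $3A$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lemma:Grad}]
On a line parallel to the $j$th axis, $1/\psi$ is unimodal with values in $(0,1]$, so $\int|\partial_j\psi|\,\psi^{-2}\,dx_j\leq2$. Bound $\|x\|$ below by the norm of the other $d-1$ coordinates, integrate over these coordinates, and sum over $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Lip}]
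The function $\psi:=B+1-\log f$ is convex and lower semi-continuous, with $\psi(x)\geq1+\|x\|$. Define
\[
\psi_S(x):=\min_{z\in\mathbb{R}^d}\{\psi(z)+S\|x-z\|\}.
\]
Then $\psi_S$ is convex and $S$-Lipschitz, and $1+\|x\|\leq\psi_S(x)\leq\psi(x)$. If $\psi_S(x)<\psi(x)$, then a minimiser $z$ differs from $x$, and $\psi_S$ decreases at rate $S$ along the segment from $x$ to $z$. Hence $\|\nabla\psi_S\|\geq S$ almost everywhere on $\{\psi_S<\psi\}$. Also $e^{-\psi_S(x)}\leq Ce^{-\|x\|/2}\psi_S(x)^{-2}$. By Lemma~\ref{Lemma:Grad}, the integral $Z:=\int e^{B+1-\psi_S}$ therefore satisfies
\[
0\leq Z-1\leq\int_{\{\psi_S<\psi\}}e^{B+1-\psi_S}\leq\frac1S\int_{\mathbb{R}^d}e^{B+1-\psi_S}\|\nabla\psi_S\|\leq\frac{C_0}S .
\]
So $g:=Z^{-1}e^{B+1-\psi_S}$ belongs to $\mathcal{G}_S$, and $g\geq f/Z\geq e^{-C_0/S}f$. Finally, $h^2(f,g)=2-2\int(fg)^{1/2}\leq2-2e^{-C_0/(2S)}\leq C_0/S$.
\end{proof}

\subsection{Proofs from Section~\ref{Sec:Rates}}

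\begin{proof}[Proof of Lemma~\ref{Lemma:Thin}]
Replace each $u$ by $w\mapsto u(w_1,\ldots,w_{d-1},a^{1/2}w_d)$. The box of interest becomes $W:=[-1,1]^{d-1}\times[-a^{1/2},a^{1/2}]$, and all subgradients of $u$ now lie in $W$ as well. The Moreau envelope
\[
M_u(z):=\min_{w\in\mathbb{R}^d}\{u(w)+\|z-w\|^2/2\}
\]
is convex and satisfies $u-d/2\leq M_u\leq u$. Moreover, $M_u-\|\cdot\|^2/2$ is concave, being a minimum of affine functions. Let $w\in W$, let $p$ be a subgradient of $u$ at $w$, and put $z:=w+p\in2W$. Then $M_u(z)=u(w)+\|p\|^2/2$, while $M_v(z)\leq v(w)+\|p\|^2/2$ for any other function $v$ under consideration. Consequently,
\begin{equation}\label{Eq:Moreau}
\sup_W(u-v)\leq\sup_{2W}(M_u-M_v).
\end{equation}

Let $\Gamma$ be the smallest rectangular grid in $\delta^{1/2}\mathbb{Z}^d$ whose convex hull contains $2W$. Then $\Gamma\subseteq[-3,3]^d$ and $|\Gamma|\leq C\delta^{-(d-1)/2}\{1+(a/\delta)^{1/2}\}$. We classify $u$ by the integer array $(\lfloor M_u(z)/\delta\rfloor)_{z\in\Gamma}$. The second differences of $M_u$ along a coordinate line of $\Gamma$ lie in $[0,\delta]$, so those of the array lie in $\{-1,0,1,2\}$. If we list the entries in lexicographic order, then each entry with two predecessors on some coordinate line has at most four possible values, given the earlier entries. There are only $2^d$ other entries, each with at most $C/\delta$ possible values. Hence $N\leq(C/\delta)^{2^d}4^{|\Gamma|}$, which gives~\eqref{Eq:Thin}.

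Suppose that $u$ and $v$ have the same array, and write $z\in2W$ as a convex combination $\sum_it_iz_i$ of the vertices of a grid cell. By the convexity of $M_u$ and the concavity of $M_v-\|\cdot-z\|^2/2$,
\[
M_u(z)-M_v(z)\leq\sum_it_i\bigl\{M_u(z_i)-M_v(z_i)+\|z_i-z\|^2/2\bigr\}\leq(1+d/2)\delta .
\]
The result follows from~\eqref{Eq:Moreau} and symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Entropy}]
Let $\Psi:=\{B+1-\log g:g\in\mathcal{G}_S\}$. Each $\psi\in\Psi$ is convex and $S$-Lipschitz, with $\psi(x)\geq1+\|x\|$. Since $1=\int g\leq(\max g)^{1/2}\int e^{(B-\|x\|)/2}\,dx$, we also have $\min\psi\leq b$ for some $b\geq1$ depending only on $d$. In particular, $\psi(0)\leq b+Sb$. Below, $k$ ranges over $\{b,2b,4b,\ldots\}$ and $s$ over $\{1,2,4,\ldots\}\cap[1,S]$.

\emph{Step 1: A partition of $\Psi$.} Let $\sigma_{k,\psi}$ be the support function of the non-empty, compact set
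\[
k^{-1}\{(z,y):\psi(z)\leq y\leq k\}\subseteq[-1,1]^{d+1};
\]
that is, $\sigma_{k,\psi}(q)$ is the maximum over this set of the inner product with $q\in\mathbb{R}^{d+1}$. It is convex, $1$-Lipschitz in each coordinate and zero at the origin. Put
\[
T_s:=\{q\in\mathbb{R}^{d+1}:\|q\|_\infty=1,\ |q_{d+1}|\leq1/s\},\qquad\delta_{k,s}:=\epsilon k/s^{1/2}.
\]
The set $T_s$ is a union of at most $2d+2$ copies of $[-1,1]^{d-1}\times[-1/s,1/s]$, each lying in a hyperplane $\{q_j=\pm1\}$. For every pair $(k,s)$ with $\delta_{k,s}\leq1$, apply Lemma~\ref{Lemma:Thin}, with $a=1/s$ and $\delta=\delta_{k,s}$, to the restrictions of $\sigma_{k,\psi}$ to these hyperplanes. Take the common refinement of the resulting partitions of $\Psi$. If $\psi$ and $\tilde\psi$ lie in the same class, then
\begin{equation}\label{Eq:Support}
|\sigma_{k,\psi}-\sigma_{k,\tilde\psi}|\leq C\delta_{k,s}\quad\text{on }T_s,\qquad\text{for all }k\text{ and }s.
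\end{equation}
Here the pairs with $\delta_{k,s}>1$ need no attention, because $|\sigma_{k,\psi}|\leq d+1$ on $T_s$.

To count the classes, we sum the three terms in~\eqref{Eq:Thin} over the pairs used, noting that $\epsilon^2s\leq1$. The first term is
\[
s^{-1/2}\delta_{k,s}^{-d/2}=k^{-d/2}s^{(d-2)/4}\epsilon^{-d/2},
\]
whose sum is at most $C\Lambda_d(S)\epsilon^{-d/2}$. When $d\geq2$, the same is true of the second, since
\[
\delta_{k,s}^{-(d-1)/2}=(\epsilon^2s)^{1/4}k^{-(d-1)/2}s^{(d-2)/4}\epsilon^{-d/2};
\]
when $d=1$, the second term is at most the third. Finally, the pairs used have $k,s\leq\epsilon^{-2}$ and $\delta_{k,s}\geq\epsilon^2$, so the third terms sum to at most $C\log^3(e/\epsilon)\leq C\epsilon^{-1/2}$. The logarithm of the number of classes is therefore at most $C\Lambda_d(S)\epsilon^{-d/2}$.

\emph{Step 2: A pointwise bound.} Let $\psi$ and $\tilde\psi$ lie in the same class, and let $p$ be a subgradient of $\psi$ at $x$. Put $\lambda:=\max(1,\|p\|_\infty)\leq S$, and choose $s$ and $k$ with $s\leq\lambda<2s$ and $\tilde\psi(x)\leq k\leq2b\tilde\psi(x)$. Then $q:=(p,-1)/\lambda$ belongs to $T_s$. The subgradient inequality for $\psi$, and the fact that $\tilde\psi(x)\leq k$, give respectively
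\[
k\lambda\,\sigma_{k,\psi}(q)\leq p^Tx-\psi(x)\qquad\text{and}\qquad k\lambda\,\sigma_{k,\tilde\psi}(q)\geq p^Tx-\tilde\psi(x).
\]
Subtracting and using~\eqref{Eq:Support}, we obtain
\begin{equation}\label{Eq:Pointwise}
\psi(x)-\tilde\psi(x)\leq Ck\lambda\delta_{k,s}\leq C\epsilon\,\tilde\psi(x)^2(1+\|p\|)^{1/2}.
\end{equation}

\emph{Step 3: The brackets.} Let $\overline\psi$ and $\underline\psi$ be the pointwise supremum and infimum of a class. Both are finite and $S$-Lipschitz, and $\overline\psi$ is convex. At a point $x$ where $\overline\psi$ is differentiable, choose members $\psi_i$ of the class with $\psi_i(x)\to\overline\psi(x)$, and subgradients $p_i$ of $\psi_i$ at $x$. The sequence $(p_i)$ is bounded, and each of its limit points is a subgradient of $\overline\psi$ at $x$, so $p_i\to\nabla\overline\psi(x)$. Passing to the limit in~\eqref{Eq:Pointwise}, first over $\psi_i$ and then over $\tilde\psi$, gives
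\[
\overline\psi-\underline\psi\leq C\epsilon\,\underline\psi^2(1+\|\nabla\overline\psi\|)^{1/2}\qquad\text{almost everywhere.}
\]
For real numbers $1\leq y\leq y'$, considering the cases $y'\geq2y$ and $y'<2y$ shows that
\[
e^{-y/2}-e^{-y'/2}\leq e^{-y/2}\min\Bigl(1,\frac{y'-y}2\Bigr)\leq2ye^{-y/2}\,\frac{y'-y}{y'} .
\]
Since $\overline\psi(x)\geq\underline\psi(x)\geq1+\|x\|$, it follows from Lemma~\ref{Lemma:Grad} that
\begin{align*}
h^2\bigl(e^{B+1-\overline\psi},e^{B+1-\underline\psi}\bigr)
&\leq C\epsilon^2\int_{\mathbb{R}^d}\underline\psi^6e^{-\underline\psi}\;\frac{1+\|\nabla\overline\psi\|}{\overline\psi^{\,2}}\\
&\leq C\epsilon^2\int_{\mathbb{R}^d}e^{-\|x\|/2}\biggl(1+\frac{\|\nabla\overline\psi(x)\|}{\overline\psi(x)^2}\biggr)dx\leq C\epsilon^2 .
\end{align*}
Each class thus yields one bracket of size at most $C\epsilon$, and these brackets cover $\mathcal{G}_S$. Dividing $\epsilon$ by a constant completes the proof.
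\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Let $c_1,\ldots,c_4$ be the constants in Theorem~\ref{Thm:WS}, and put
\[
r:=(L\rho_n)^{1/2},\qquad S:=C_0/(c_1r^2),
\]
where $L\geq1$ will depend only on $d$. Since $h^2\leq2$, we may assume that $n$ is large enough that $S\geq1$. As $S\leq C/\rho_n$, we have $\Lambda_d(S)\leq Cn\rho_n^{1+d/4}$; indeed, $n\rho_n^{1+d/4}$ equals $1$, $\log n$ and $n^{1/8}$ for $d=1,2,3$ respectively.

Let $\kappa:=\min\{1/c_3,(c_1/(2C_0))^{1/2}\}$. For $0<t\leq2^{1/2}r$, we have $\kappa t\leq\min(t/c_3,S^{-1/2})$. Theorem~\ref{Thm:Entropy} with $\epsilon=\kappa t$, and the monotonicity of bracketing numbers, therefore give
\[
\int_0^{2^{1/2}r}\log^{1/2}N_{[]}(t/c_3,\mathcal{G}_S,h)\,dt\leq C\Lambda_d(S)^{1/2}r^{1-d/4}\leq CL^{-1/2}n^{1/2}r^2,
\]
where $C$ does not depend on $L$. Fix $L$ so that $CL^{-1/2}\leq c_4$. Then Theorem~\ref{Thm:WS} applies to $\mathcal{G}_S$.

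Work in the coordinates of Proposition~\ref{Prop:Env}. Outside an event of probability at most $C/n$, Proposition~\ref{Prop:Lip} provides $g\in\mathcal{G}_S$ with $h^2(\hat f_n,g)\leq c_1r^2$ and
\[
\prod_{i=1}^n\frac{g(X_i)}{f_0(X_i)}\geq e^{-c_1nr^2}\prod_{i=1}^n\frac{\hat f_n(X_i)}{f_0(X_i)}\geq e^{-c_1nr^2}.
\]
By Theorem~\ref{Thm:WS}, outside a further event of probability at most $4e^{-c_2nr^2}$, every such $g$ satisfies $h(g,f_0)<r$, so that $h(\hat f_n,f_0)\leq(1+c_1^{1/2})r$. Since $nr^2\geq n^{1/5}$, we conclude that, uniformly in $f_0\in\mathcal{F}_d$,
\[
\mathbb{E}_{f_0}h^2(\hat f_n,f_0)\leq(1+c_1^{1/2})^2r^2+2\bigl(C/n+4e^{-c_2nr^2}\bigr)\leq C\rho_n.\qedhere
\]
\end{proof}

\subsection{Proof from Section~\ref{Sec:Lower}}

\begin{proof}[Proof of Proposition~\ref{Prop:Lower}]
We apply Assouad's lemma (Lemma~\ref{Lemma:Assouad}).

\emph{The case $d=1$.} Fix a non-zero $C^2$ function $\zeta$ that vanishes outside $[0,1]$ and satisfies $\int\zeta=0$ and $|\zeta''|\leq1$; then $|\zeta|\leq1/8$. With $K:=\lceil n^{1/5}\rceil$, the densities
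\[
f_\alpha(x):=\frac43-x^2+K^{-2}\sum_{j=1}^K\alpha_j\zeta(Kx-j+1),\qquad x\in[0,1],
\]
are concave on $[0,1]$, hence log-concave, and take values in $[1/5,3/2]$ there. Thus $h^2(f_\alpha,f_\beta)$ lies between $1/6$ and $5/4$ times $K^{-5}\|\alpha-\beta\|_0\int\zeta^2$, and the lemma applies with $\gamma=cK^{-5}$.

\emph{The case $d\geq2$.} We use the construction of Kim and Samworth. Let $\eta:=c_0n^{-1/(d+1)}$ with $c_0$ small, and choose $2K\geq c\eta^{-(d-1)}$ unit vectors $v_j$ at mutual distances at least $3\eta$. The caps $\{x:\|x\|\leq1,\ v_j^Tx>1-\eta^2\}$ are disjoint and have a common volume $V_1$ of order $\eta^{d+1}$. Pair them, and let $f_\alpha$ be uniform on the convex set formed by deleting from the unit ball one cap of each pair, as selected by $\alpha$. These sets have a common volume $V_2$, at least half that of the ball, and $h^2(f_\alpha,f_\beta)=2V_1\|\alpha-\beta\|_0/V_2$. For small enough $c_0$, the lemma applies with $K\gamma\geq c\eta^2$.
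\end{proof}

\subsection{Auxiliary results}

We state here the three general results quoted above.

\begin{thm}[John, 1948]\label{Thm:John}
Every compact, convex subset of $\mathbb{R}^d$ with non-empty interior has an affine image that contains $\{\|x\|\leq1\}$ and is contained in $\{\|x\|\leq d\}$.
\end{thm}

\begin{thm}[Wong and Shen, 1995, Theorem~1]\label{Thm:WS}
There are universal constants $c_1,\ldots,c_4>0$ with the following property. Let $X_1,\ldots,X_n$ be independent with density $f_0$, and let $\mathcal{G}$ be a class of densities, not necessarily containing $f_0$. If $r>0$ satisfies
\[
\int_{r^2/2^8}^{2^{1/2}r}\log^{1/2}N_{[]}(t/c_3,\mathcal{G},h)\,dt\leq c_4n^{1/2}r^2,
\]
then, with $\mathbb{P}^*$ denoting outer probability,
\[
\mathbb{P}^*\biggl\{\sup_{g\in\mathcal{G}:\,h(g,f_0)\geq r}\ \prod_{i=1}^n\frac{g(X_i)}{f_0(X_i)}\geq e^{-c_1nr^2}\biggr\}\leq4e^{-c_2nr^2}.
\]
\end{thm}

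\begin{lemma}[Assouad; see van der Vaart, 1998, Lemma~24.3]\label{Lemma:Assouad}
Let $\|\alpha-\beta\|_0$ denote Hamming distance. Suppose that $\{f_\alpha:\alpha\in\{0,1\}^K\}\subseteq\mathcal{F}_d$ and $\gamma>0$ satisfy $\gamma\|\alpha-\beta\|_0\leq h^2(f_\alpha,f_\beta)\leq\|\alpha-\beta\|_0/n$ for all $\alpha,\beta$. Then $R(\tilde f_n,\mathcal{F}_d)\geq K\gamma/64$ for every estimator $\tilde f_n$.
\end{lemma}

\section*{References}

\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}\small
\item Arya, S., da Fonseca, G. D. and Mount, D. M. (2023) Optimal area-sensitive bounds for polytope approximation. arXiv:2306.15648.
\item Barber, R. F. and Samworth, R. J. (2021) Local continuity of log-concave projection, with applications to estimation under model misspecification. \emph{Bernoulli}, 27, 2437--2472.
\item Bronshtein, E. M. (1976) $\epsilon$-entropy of convex sets and functions. \emph{Siberian Math. J.}, 17, 393--398.
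\item Carpenter, T., Diakonikolas, I., Sidiropoulos, A. and Stewart, A. (2018) Near-optimal sample complexity bounds for maximum likelihood estimation of multivariate log-concave densities. arXiv:1802.10575.
\item Cule, M. and Samworth, R. (2010) Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density. \emph{Electron. J. Stat.}, 4, 254--270.
\item Cule, M., Samworth, R. and Stewart, M. (2010) Maximum likelihood estimation of a multi-dimensional log-concave density. \emph{J. Roy. Statist. Soc. B}, 72, 545--607.
\item Doss, C. R. and Wellner, J. A. (2016) Global rates of convergence of the MLEs of log-concave and $s$-concave densities. \emph{Ann. Statist.}, 44, 954--981.
\item D\"umbgen, L., Samworth, R. and Schuhmacher, D. (2011) Approximation by log-concave distributions, with applications to regression. \emph{Ann. Statist.}, 39, 702--730.
\item Gao, F. and Wellner, J. A. (2017) Entropy of convex functions on $\mathbb{R}^d$. \emph{Constr. Approx.}, 46, 565--592.
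\item Guntuboyina, A. and Sen, B. (2013) Covering numbers for convex functions. \emph{IEEE Trans. Inform. Theory}, 59, 1957--1965.
\item Han, Q. (2021) Set structured global empirical risk minimizers are rate optimal in general dimensions. \emph{Ann. Statist.}, 49, 2642--2671.
\item John, F. (1948) Extremum problems with inequalities as subsidiary conditions. In \emph{Studies and Essays Presented to R. Courant}, 187--204. Interscience.
\item Kim, A. K. H. and Samworth, R. J. (2016) Global rates of convergence in log-concave density estimation. \emph{Ann. Statist.}, 44, 2756--2779. arXiv:1404.2298.
\item Kolmogorov, A. N. and Tikhomirov, V. M. (1961) $\epsilon$-entropy and $\epsilon$-capacity of sets in functional spaces. \emph{Amer. Math. Soc. Transl. (2)}, 17, 277--364.
\item Kur, G., Dagan, Y. and Rakhlin, A. (2019) Optimality of maximum likelihood for log-concave density estimation and bounded convex regression. arXiv:1903.05315.
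\item Moreau, J.-J. (1965) Proximit\'e et dualit\'e dans un espace hilbertien. \emph{Bull. Soc. Math. France}, 93, 273--299.
\item Samworth, R. J. (2025) Nonparametric inference under shape constraints: past, present and future. arXiv:2509.26040.
\item van der Vaart, A. W. (1998) \emph{Asymptotic Statistics}. Cambridge University Press.
\item Wong, W. H. and Shen, X. (1995) Probability inequalities for likelihood ratios and convergence rates of sieve MLEs. \emph{Ann. Statist.}, 23, 339--362.
\end{list}

\end{document}
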